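\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\acl}{acl}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Recovering Policy Effects on Actual Infections:\\ Identification from the Timing of Nonrandom Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pandemic policy can change both the number of infections and the chance that an infection is confirmed. We show that confirmed cases, tabulated by onset date and test date, separate these two effects without an epidemic model or any assumption on how many infections go undetected. For nonparametric selection into testing, we derive sharp two-sided bounds on the proportional effect of a policy on actual infections. Their width is controlled by the share of confirmed cases that are confirmed on the day of onset. When testing depends on $d$ unobserved factors and the infected are a changing mixture of $G$ unobserved groups, we show that the infection curves are generically identified, up to one common linear transformation, if and only if cases are followed for at least $d+G$ days after onset. The policy effect is then point identified when $G=1$, and in general its sharp bounds solve two linear programs.
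\end{abstract}

\section{Introduction}

Governments that acted early in the Covid-19 pandemic wanted to reduce infections, but what they could measure was positive tests. Tests were scarce, their supply differed across places and changed daily, and the people who took them were a selected group. Many policies also changed testing directly. A difference in confirmed cases between treated and untreated locations therefore mixes an effect on infections with an effect on their detection.

Callaway and Li (2020) study this problem using counts of tests and confirmed cases. They obtain an informative upper bound on the effect of a policy by assuming that the policy does not raise the number of infected people who go untested. That assumption signs the unobserved part of the effect in advance. The resulting bound cannot establish a reduction in infections when confirmed cases rise, as they may under a successful testing policy, and the accompanying lower bound is very wide. How much a policy changed actual infections remains open.

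In this paper, we answer that question using one more item from the case report: the date on which symptoms began. Call the people who share an onset date a cohort. Each cohort is exposed to testing on several days, and each day's testing conditions apply to several cohorts. A change in infections therefore appears along a cohort, while a change in testing appears along a calendar date. Turning this observation into an identification result is difficult for three reasons. Neither the size of a cohort nor the testing conditions are observed. People who seek tests leave the pool first, so those who remain are selected on unobservables in a way that depends on past testing. And the policy may change who gets infected.

Our first result leaves selection into testing nonparametric, but requires locations to share the same distribution of testing behavior. We show that the information common to past and future delay data reveals each day's testing conditions, and we characterize the sharp bounds on the policy effect. If a fraction $\varepsilon$ of confirmed cases is confirmed on the onset day, the ratio of infections with and without the policy is determined to within a factor $1-\varepsilon$. This is so whether one infection in two or one in a thousand is detected.

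Our main result concerns a finite panel in which the probability of being tested has a factor structure. The $d$ factors are unobserved, and the distribution of individual loadings is nonparametric. The infected come from $G$ unobserved groups, each with its own unrestricted infection curve. We prove that the curves are globally identified, up to one common $G\times G$ matrix, for almost all parameter values exactly when cases are followed for at least $d+G$ days after onset. With $G=1$, the actual infection curve of every location is recovered up to one common constant. With $G>1$, the policy may shift infections toward people who never test, and we obtain sharp bounds on its effect.

These results concern proportional effects. The level of infections is not identified. We also use more detailed data than Callaway and Li and make different assumptions, so neither set of results contains the other.

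\bigskip
\noindent\textbf{Related Work:}

Manski and Molinari (2021), Toulis (2021) and Stoye (2022) bound infection rates under nonrandom testing, and Callaway and Li (2020) bring such bounds to policy evaluation. Other approaches add an outside source of information, such as travel flows (Horta\c{c}su, Liu and Schwieg, 2021) or viral loads (Hay et al., 2021). Lee et al.\ (2026) model the testing process in a repeated-testing program in which every infection is eventually detected. Back-calculation and corrections for reporting delay (Brookmeyer and Gail, 1988; Kalbfleisch and Lawless, 1989) use timing to recover the cases that will eventually be recorded. In aggregate renewal models, ascertainment is usually supplied from outside because it cannot be separated from infections; see, for example, Goldwasser (2026).

The idea of separating cohort, calendar and duration effects in a two-way table is old. The multiplicative version leaves a trend undetermined (Kuang, Nielsen and Nielsen, 2008). Removal sampling (Zippin, 1956) and separable catch-at-age analysis (Pope and Shepherd, 1982) use the depletion of a homogeneous population to learn its size, and Link (2003) shows that heterogeneity destroys identification of size. The closest econometric work is van den Berg and van Ours (1996) and Abbring, van den Berg and van Ours (2002). They separate calendar effects, duration dependence and a scalar frailty in aggregate unemployment data, where the number of people at risk is observed. Here that number is the unknown. To our knowledge, neither the sharp bounds nor the identification threshold below has appeared before.

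Our arguments borrow the notion of common information from G\'acs and K\"orner (1973), inequalities of the instrumental type from Pearl (1995), and dimension counting for generic identification from Sauer, Yorke and Casdagli (1991) and Sontag (2002).

\section{Methodology}

We first describe the data and the parameter of interest. We then derive bounds under nonparametric selection, and finally turn to the factor model and the main result. All proofs are in Appendix A.

\subsection{Confirmed Cases by Onset Date}

There are dates $t=1,\dots,T$. Each infected person has an onset date, the end of the incubation period. For an asymptomatic person this date is never recorded. Let $I_{ls}>0$ be the per capita number of actual infections in location $l$ with onset date $s$. For delays $a=0,\dots,A$ with $s+a\le T$, let $N_{ls,a}$ be the per capita number in this cohort who are first confirmed on date $s+a$. Here $A\ge1$. We observe $N$ but not $I$.

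Like Callaway and Li, we treat location-level fractions as exact probabilities; Section 3.2 returns to sampling error. We do not restrict how $I_{ls}$ evolves or how it depends on testing. Since our interest is in the early part of a pandemic, we also make no use of the ceiling that population size places on $I_{ls}$.

Let $D_l$ indicate treatment, let $Z_l$ be observed pre-treatment characteristics, and let $I_{ls}(1)$ and $I_{ls}(0)$ be potential outcomes. Dropping $l$ for a randomly drawn location, the parameter of interest is
\[
\rho_s=\frac{\E[I_s(1)\mid D=1]}{\E[I_s(0)\mid D=1]}.
\]
Thus $1-\rho_s$ is the fraction of infections that the policy averted. We work with a ratio because one can always multiply every $I_{ls}$ by a constant greater than one and declare the extra people never confirmed.

\begin{assumption}[Unconfoundedness]\label{a:unc}
$\E[I_s(0)\mid Z,D=1]=\E[I_s(0)\mid Z,D=0]$. Also, $\P(D=1)>0$ and the odds $o(Z)=\P(D=1\mid Z)/\P(D=0\mid Z)$ are bounded.
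\end{assumption}

This is the counterpart of the condition that Callaway and Li use to compare locations. It gives
\begin{equation}\label{e:rho}
\rho_s=\frac{\E[D\,I_s]}{\E[(1-D)\,o(Z)\,I_s]}.
\end{equation}
What remains is that $I_s$ is unobserved.

\subsection{Policy Effects with Nonparametric Selection into Testing}

Let $F_t$ denote a location's testing regime on date $t$: its capacity, eligibility rules, prices, publicity and so on. It takes values in a standard Borel space and need not be observed. The policy may change it in any way. We may also observe an indicator $X_t$ of testing conditions, which can be empty.

\begin{assumption}[Common Response to Testing Conditions]\label{a:tech}
$X_t$ is a function of $F_t$. There are Borel functions $q_{s,a}\ge0$, common to all locations, with $q_{s,0}>0$ and $\sum_a q_{s,a}\le1$, such that
\[
N_{s,a}=I_s\,q_{s,a}(F_s,\dots,F_{s+a}).
\]
\end{assumption}

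\begin{assumption}[Onset-Day Exclusion]\label{a:excl}
For each $s\le T-A$ there are functions $m_{s,a}(F_{s+1},\dots,F_{s+a})$ such that, almost surely,
\[
q_{s,a}\le m_{s,a}\quad(1\le a\le A),\qquad \sum_{a=1}^A m_{s,a}\le\sum_{a=0}^A q_{s,a}.
\]
\end{assumption}

Assumption \ref{a:tech} says that cohorts with the same onset date would be confirmed at the same rates if they faced the same regimes. In Assumption \ref{a:excl}, $m_{s,a}$ is the chance of confirmation at delay $a$ if testing were closed on the onset day. Opening it can only bring confirmations forward or add new ones.

Both assumptions hold in the following model. A person of unobserved type $\omega$ who is not yet confirmed is confirmed at delay $a$ with probability $h_a(\omega,F_{s+a})$. The function $h_a$ is arbitrary, and the distribution of $\omega$ can vary with $s$ but not across locations. Then
\begin{equation}\label{e:haz}
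q_{s,a}=\E_s\Big[h_a\prod_{0\le b<a}(1-h_b)\Big],\qquad m_{s,a}=\E_s\Big[h_a\prod_{1\le b<a}(1-h_b)\Big],
\end{equation}
and $\sum_{a\ge1}(m_{s,a}-q_{s,a})\le\E_s[h_0]=q_{s,0}$. This covers selection on symptoms, false negatives, recovery before testing, and people who would never test.

\begin{assumption}[Free Variation]\label{a:free}
The distribution of $(F_1,\dots,F_T)$ has the same null sets as the product of its marginal distributions.
\end{assumption}

Assumption \ref{a:free} allows strong serial dependence, but it requires that any day's regime can occur together with any regimes on the other days. Some such condition is needed when regimes are unobserved, since otherwise $F_1$ could encode a location's entire history.

The ratios $R_{s,a}=N_{s,a}/N_{s,0}$ do not involve $I_s$. Consider the completed $\sigma$-fields
\[
\mathcal H_t^-=\sigma(R_{s,a}:s+a\le t;\ X_u:u\le t),\qquad
\mathcal H_t^+=\sigma(R_{s,a}:s\ge t;\ X_u:u\ge t).
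\]
Let $W_t\in[0,1]$ generate $\mathcal H_t^-\cap\mathcal H_t^+$ up to null sets. This is the information that can be read both from the past and from the future, and it is determined by the distribution of the data. Call cohort $s\le T-A$ \emph{recoverable} if there are functions $r_a$ with
\[
R_{s,a}=r_a(W_s,\dots,W_{s+a})\quad\text{almost surely},\qquad a=1,\dots,A.
\]
Recoverability is a property of the observed distribution. It holds if $X_t$ reveals $F_t$, and Proposition \ref{p:gen} shows that it typically holds with no indicator at all.

Write $Y=(W_{s+1},\dots,W_{s+A})$ and $r_+=\sum_{a=1}^A r_a$. For bounded nonnegative functions $m_a(y_1,\dots,y_a)$, $a=1,\dots,A$, with sum $m_+$, define
\[
w^-_m(z)=\esssup_y\frac{m_+(y)}{1+r_+(z,y)},\qquad
w^+_m(z)=\essinf_y\ \min_{a:\,r_a(z,y)>0}\frac{m_a(y)}{r_a(z,y)},
\]
where $y$ follows the distribution of $Y$. Let $\mathcal M$ be the set of $m$ with $0<w_m^-(W_s)\le w_m^+(W_s)$ almost surely. Below, $w_m^\pm$ stands for $w_m^\pm(W_s)$.

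\begin{proposition}\label{p:sharp}
Suppose that Assumptions \ref{a:unc}--\ref{a:free} hold, that cohort $s$ is recoverable, that $\E[N_{s,0}]<\infty$, and that $r_+(W_s,Y)$ is bounded away from $0$ and $\infty$. Then
\[
\inf_{m\in\mathcal M}\frac{\E[D\,N_{s,0}/w_m^+]}{\E[(1-D)o(Z)N_{s,0}/w_m^-]}
\ \le\ \rho_s\ \le\
\sup_{m\in\mathcal M}\frac{\E[D\,N_{s,0}/w_m^-]}{\E[(1-D)o(Z)N_{s,0}/w_m^+]}.
\]
These bounds are sharp: they are the infimum and supremum of $\rho_s$ over all structures that satisfy the assumptions and generate the observed distribution.
\end{proposition}

The competing structures in Proposition \ref{p:sharp} can have regimes of any dimension. To see how narrow the bounds are, choose a reference distribution $\pi$ that is absolutely continuous with respect to that of $Y$, and let
\[
S_s=N_{s,0}\int r_+(W_s,y)\,d\pi(y).
\]
This is the number of cases the location would have confirmed after the onset day under the reference testing conditions. It is identified.

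\begin{corollary}\label{c:simple}
Under the conditions of Proposition \ref{p:sharp}, there is a constant $\kappa>0$, common to all locations, such that $S_s\le\kappa I_s\le S_s+N_{s,0}$ almost surely. Hence
\[
\frac{\E[D\,S_s]}{\E[(1-D)o(Z)(S_s+N_{s,0})]}\ \le\ \rho_s\ \le\
\frac{\E[D\,(S_s+N_{s,0})]}{\E[(1-D)o(Z)S_s]}.
\]
These bounds are sharp if $r_a(z,y)=\phi(z)\psi_a(y)$ and $\pi$ is concentrated on the maximizers of $\sum_a\psi_a$.
\end{corollary}

If $N_{s,0}\le\varepsilon(S_s+N_{s,0})$, both bounds are within a factor $1-\varepsilon$ of $\E[DS_s]/\E[(1-D)o(Z)S_s]$. The number of undetected infections plays no role, and the width does not accumulate with the time since the policy began.

Next, we show that recoverability is typical. Let $U=\{f\in(0,\infty)^d:\sum_jf_j<1\}$. Call a response \emph{linear} if $h_a=\lambda_a'f$ in \eqref{e:haz}, where the loadings $\lambda=(\lambda_0,\dots,\lambda_A)\in[0,1]^{d(A+1)}$ have an arbitrary distribution. Then $q_a(x_0,\dots,x_a)$ is affine in each of $x_0,\dots,x_{a-1}$ and linear in $x_a$. Up to sign, its coefficients are moments of $\lambda$. They come from distinct nonconstant monomials, so the possible coefficient vectors $\theta$ of $(q_0,\dots,q_A)$ form a convex set with nonempty interior.

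\begin{proposition}\label{p:gen}
Suppose that $A\ge d+1$ and that $(F_1,\dots,F_T)$ has a positive density on $U^T$. Let $q^0$ be any locally Lipschitz response that satisfies Assumptions \ref{a:tech} and \ref{a:excl}. For $\delta\in(0,1]$, let $q_s=(1-\delta)q^0_s+\delta q^1_s$, where $q_s^1$ is linear with coefficients $\theta_s$. Put $k_1=(d+1)(d+2)/2+1$. For Lebesgue almost every $(\theta_s)_s$, each cohort with $k_1\le s\le T-k_1-A+1$ is recoverable without any indicator $X_t$.
\end{proposition}

The mixture in Proposition \ref{p:gen} again satisfies Assumptions \ref{a:tech} and \ref{a:excl}. Thus almost every small perturbation of this kind makes a nonlinear selection model recoverable. The researcher does not need to know $d$.

\subsection{Policy Effects with a Factor Model for Testing}

The previous section needs a rich population of locations, and it rules out effects of the policy on the composition of the infected. We now drop both requirements. There are $n$ locations, possibly only one, and their regime paths are fixed parameters.

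\begin{assumption}[Factor Structure]\label{a:fac}
(i) A person with loadings $\lambda\in[0,1]^{d(A+1)}$ and onset date $s$ who is not yet confirmed is confirmed on date $s+a$ with probability $\lambda_a'f_{l,s+a}$, where $f_{lt}\in U$.
(ii) Let $\nu_{ls}$ be the measure, of total mass $I_{ls}$, that counts cohort $s$ in location $l$ by loadings. There are finite signed measures $\nu_1,\dots,\nu_G$ and vectors $c_{ls}\in\R^G$ such that $\nu_{ls}=\sum_gc_{ls,g}\nu_g$.
\end{assumption}

Part (i) is an interactive fixed effects model for testing. One factor might be capacity for patients with severe symptoms and another the availability of open testing. Loadings can vary with the day of illness and can be dependent across days in any way.

The leading case of part (ii) has $G$ unobserved groups, with $\nu_g$ a probability measure and $c_{ls,g}>0$ the number of infections in group $g$. It arises in the early phase of a multitype epidemic whose contact kernel has rank $G$. If type $\lambda$ is infected at rate $\sum_g\sigma_g(\lambda)\Lambda_{lg}(t)$, susceptibles are not yet depleted, locations have the same population distribution of types, and incubation times do not depend on type, then every $\nu_{ls}$ lies in one $G$-dimensional space. This is true however the policy affects the forces of infection $\Lambda_{lg}$. Proportionate mixing gives $G=1$.

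Under Assumption \ref{a:fac},
\begin{equation}\label{e:fac}
N_{ls,a}=c_{ls}'\,q_a(f_{ls},\dots,f_{l,s+a}),\qquad
q_{a,g}(x_0,\dots,x_a)=\int\lambda_a'x_a\prod_{b<a}(1-\lambda_b'x_b)\,d\nu_g.
\end{equation}
Let $\theta$ collect the coefficients of the $\R^G$-valued polynomials $q_0,\dots,q_A$. We keep the cohorts $s\le T-G+1$, which are observed on at least $G$ days. Define
\[
k=\frac{(d+1)(d+2G)}{2},\qquad H=2k+d+G+1,\qquad p=G\big((d+1)^{d+G+1}-1\big).
\]
The following is our main result. ``Almost every'' refers to Lebesgue measure on the parameters $(\theta,f,c)$. The parameter values in the leading case form a set with nonempty interior.

\begin{proposition}\label{p:main}
Suppose that Assumption \ref{a:fac} holds.
\begin{enumerate}
\item[(i)] Let $A\ge d+G$ and $n\lfloor T/H\rfloor>p$. For almost every $(\theta,f,c)$, if $(\tilde\theta,\tilde f,\tilde c)$ has the same dimensions and generates the same counts \eqref{e:fac}, then there are invertible matrices $B$ and $C$ such that
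\[
f_{lt}=B\tilde f_{lt}\quad\text{and}\quad c_{ls}=C\tilde c_{ls}\qquad\text{for all }l,t,s.
\]
In particular, if $G=1$, actual infections $I_{ls}$ are identified up to a single constant.
\item[(ii)] Let $A<d+G$, with $n$ and $T$ arbitrary. For almost every $(\theta,f,c)$ in the leading case, any given $I_{ls}$ can be varied over an interval without changing the counts, $\theta$, or the parameters of any other location.
\end{enumerate}
\end{proposition}

Each date adds $A+1$ observations and $d+G$ unknowns in a location. Proposition \ref{p:main} says that one spare observation per date suffices for global identification, and that without it infections are not identified even if $\theta$ is known.

For $d=G=1$, part (i) needs delays $0$, $1$ and $2$, and eight blocks of nine days. These could come from one location or from eight. For $(d,G)=(1,2)$ it needs 31 blocks of 14 days, and for $(2,1)$ it needs 81 blocks of 16 days. We have not tried to minimize these panel sizes.

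Finally, consider a policy effect of the form
\[
\rho=\frac{\sum_{l,s}\alpha_{ls}I_{ls}}{\sum_{l,s}\beta_{ls}I_{ls}}
\]
with known nonnegative weights, neither set identically zero. The finite-population version of \eqref{e:rho} has this form, as does its analogue for cumulative infections. Take any solution $(\theta,f,c)$ of \eqref{e:fac}, and set $u_1=\sum\alpha_{ls}c_{ls}$ and $u_0=\sum\beta_{ls}c_{ls}$.

\begin{proposition}\label{p:lp}
Under the conditions of Proposition \ref{p:main}(i), the sharp lower and upper bounds on $\rho$ are the infimum and supremum of
\[
v'u_1\quad\text{over }v\in\R^G\text{ such that }v'u_0=1\text{ and }v'c_{ls}\ge0\text{ for all }l,s.
\]
If $G=1$, then $\rho$ is point identified. For any $G$, the data imply $\rho\le1$ if and only if $u_0-u_1$ is a nonnegative combination of the vectors $c_{ls}$.
\end{proposition}

In words, the data establish that the policy did not raise infections exactly when the infections it averted look like a mixture of cohorts that are actually observed. This conclusion allows the share of people who never test to differ across groups by any amount.

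\begin{remark}
If confirmed people were not removed from the pool, then $q_a$ would depend on $x_a$ alone. One could multiply $f_{lt}$ by $e^{\delta t}$, $c_{ls}$ by $e^{-\delta s}$ and $q_a$ by $e^{-\delta a}$ without changing the data. This is the age--period--cohort problem. Proposition \ref{p:main} shows that depletion removes it, even though the heterogeneity that drives depletion is unknown.
\end{remark}

\begin{remark}
Callaway and Li would like to match locations on pre-treatment actual cases. Since these are unobserved, they assume them to be independent of treatment given observed variables. When $G=1$, Proposition \ref{p:main} recovers pre-treatment infections in the panel up to a common constant, so one can match on them directly.
\end{remark}

\section{Illustration: An Open-Testing Policy}

We do not analyze data in this paper. This section discusses what an application would require and works through a numerical example.

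\subsection{Data}

The counts $N_{ls,a}$ can be built from line lists that record an onset date and a specimen date. Cases with no onset date can be treated as never confirmed, provided that having a recorded onset date is a fixed trait of the person. If people can test positive before symptoms appear, delays should be measured from the earliest day, relative to onset, on which this happens. Data quality matters: Jahja, Chin and Tibshirani (2022) report that about half of the records in the CDC line list lack an onset date and that zero delays can be an artifact of recording.

\subsection{Estimation}

The factor model can be estimated by minimum distance, using the delays up to $d+G$. Write $\eta=(\theta,f,c)$ and let $\Phi(\eta)$ be the array \eqref{e:fac}. Designate $G$ cohorts, and let $\Psi(\eta)$ list the coordinates of every $c_{ls}$ in the basis that they form. When $G=1$, $\Psi$ lists infections relative to one reference cohort.

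\begin{proposition}\label{p:stab}
Let $A=d+G$ and $n\lfloor T/H\rfloor>p$. For almost every $\eta$, and every compact set $\mathcal K\ni\eta$ on which the designated cohorts form a basis, there is $M<\infty$ such that
\[
\|\Psi(\tilde\eta)-\Psi(\eta)\|\le M\|\Phi(\tilde\eta)-\Phi(\eta)\|\qquad\text{for all }\tilde\eta\in\mathcal K.
\]
Consequently, any minimizer $\hat\eta$ of $\|\hat N-\Phi(\cdot)\|$ over $\mathcal K$ satisfies $\|\Psi(\hat\eta)-\Psi(\eta)\|\le2M\|\hat N-\Phi(\eta)\|$.
\end{proposition}

Thus, if the observed fractions $\hat N$ have errors of order $(\text{population})^{-1/2}$, so does the estimator, with $n$ and $T$ fixed. Small departures from the model also cause only proportionally small errors.

\subsection{Challenges to Identification}

Some restriction on composition is unavoidable. Without one, people who never test could be added to the treated or the untreated locations at will. Assumptions \ref{a:tech} and \ref{a:fac}(ii) are the restrictions that we use. The bounds in Proposition \ref{p:lp} can be wide if the observed cohorts vary little in composition.

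Assumption \ref{a:free} is demanding when treated and untreated locations rarely have similar regimes. The factor model avoids it, but takes $d$ and $G$ as known. Also, the constant in Proposition \ref{p:stab} is not uniform. It should be expected to be large when depletion is slight or testing hardly varies.

\subsection{Results}

Let $A=4$, and suppose that the regime is recorded as restricted or open. An unknown fraction of infected people never test. The others are confirmed on the onset day with probability $0.02$ under restricted testing and $0.06$ under open testing. On each later day these probabilities are $0.1$ and $0.3$. Treated locations have open testing, otherwise identical untreated locations have restricted testing, and the true value of $\rho_s$ is $0.7$. A small fraction of locations follows each of the other regime paths, and we report limits as that fraction goes to zero.

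Among people who may test, $35.7\%$ are confirmed under restricted testing and $77.4\%$ under open testing. Confirmed cases are therefore $52\%$ \emph{higher} under the policy, and an upper bound based on confirmed cases cannot show that the policy helped. Take open testing as the reference, so that the chance of confirmation on the four later days is $1-0.7^4=0.7599$. Corollary \ref{c:simple} gives
\[
0.654\approx\frac{0.7\,(0.94)(0.7599)}{(0.98)(0.7599)+0.02}\ \le\ \rho_s\ \le\
\frac{0.7\,[(0.94)(0.7599)+0.06]}{(0.98)(0.7599)}\approx0.728,
\]
and these bounds are sharp. The data show that the policy averted between $27\%$ and $35\%$ of actual infections, whatever the fraction who never test.

\section{Conclusion}

We have shown that the timing of positive tests separates the effect of a policy on infections from its effect on detection. Under nonparametric selection, the proportional effect on actual infections lies in an interval whose width is controlled by onset-day confirmations. Under a factor model, the infection curves are generically identified up to a common linear transformation exactly when follow-up is at least as long as the number of testing factors plus the number of groups. Neither result models transmission, signs the effect on undetected infections, or requires that confirmed cases fall. For a future pandemic, this gives a reason to record and release onset dates from the start.

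\begin{thebibliography}{99}\small
\bibitem{} Abbring, J., G. van den Berg and J. van Ours (2002). The anatomy of unemployment dynamics. \emph{European Economic Review} 46, 1785--1824.
\bibitem{} Brookmeyer, R. and M. Gail (1988). A method for obtaining short-term projections and lower bounds on the size of the AIDS epidemic. \emph{JASA} 83, 301--308.
\bibitem{} Callaway, B. and T. Li (2020). Evaluating policies early in a pandemic: bounding policy effects with nonrandomly missing data. arXiv:2005.09605 (revised version).
\bibitem{} G\'acs, P. and J. K\"orner (1973). Common information is far less than mutual information. \emph{Problems of Control and Information Theory} 2, 149--162.
\bibitem{} Goldwasser, J. (2026). Estimating epidemic rate parameters: adaptivity, bias, and convolution. arXiv:2608.10138.
\bibitem{} Hay, J. et al.\ (2021). Estimating epidemiologic dynamics from cross-sectional viral load distributions. \emph{Science} 373, eabh0635.
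\bibitem{} Horta\c{c}su, A., J. Liu and T. Schwieg (2021). Estimating the fraction of unreported infections in epidemics with a known epicenter. \emph{Journal of Econometrics} 220, 106--129.
\bibitem{} Jahja, M., A. Chin and R. Tibshirani (2022). Real-time estimation of COVID-19 infections: deconvolution and sensor fusion. arXiv:2112.06697.
\bibitem{} Kalbfleisch, J. and J. Lawless (1989). Inference based on retrospective ascertainment. \emph{JASA} 84, 360--372.
\bibitem{} Kuang, D., B. Nielsen and J. Nielsen (2008). Identification of the age-period-cohort model and the extended chain-ladder model. \emph{Biometrika} 95, 979--986.
\bibitem{} Lee, J., J. Yang, G. Rempala and P. Schnell (2026). A counterfactual framework for estimating infectious disease prevalence under repeated testing with symptomatic and contact-tracing components. arXiv:2609.09389.
\bibitem{} Link, W. (2003). Nonidentifiability of population size from capture-recapture data with heterogeneous detection probabilities. \emph{Biometrics} 59, 1123--1130.
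\bibitem{} Manski, C. and F. Molinari (2021). Estimating the COVID-19 infection rate: anatomy of an inference problem. \emph{Journal of Econometrics} 220, 181--192.
\bibitem{} Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. \emph{Uncertainty in Artificial Intelligence} 11, 435--443.
\bibitem{} Pope, J. and J. Shepherd (1982). A simple method for the consistent interpretation of catch-at-age data. \emph{Journal du Conseil} 40, 176--184.
\bibitem{} Sauer, T., J. Yorke and M. Casdagli (1991). Embedology. \emph{Journal of Statistical Physics} 65, 579--616.
\bibitem{} Sontag, E. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12, 553--583.
\bibitem{} Stoye, J. (2022). Bounding infection prevalence by bounding selectivity and accuracy of tests. \emph{Econometrics Journal} 25, 1--14.
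\bibitem{} Toulis, P. (2021). Estimation of Covid-19 prevalence from serology tests: a partial identification approach. \emph{Journal of Econometrics} 220, 193--213.
\bibitem{} van den Berg, G. and J. van Ours (1996). Unemployment dynamics and duration dependence. \emph{Journal of Labor Economics} 14, 100--125.
\bibitem{} Zippin, C. (1956). An evaluation of the removal method of estimating animal populations. \emph{Biometrics} 12, 163--189.
\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{p:sharp}}]
\emph{Validity.} Take any structure that satisfies the assumptions and generates the data. Let $\P^\otimes$ be the product of the marginal distributions of its regimes. By Assumption \ref{a:tech}, $W_t$ is almost surely both a function of $(F_u)_{u\le t}$ and a function of $(F_u)_{u\ge t}$. By Assumption \ref{a:free}, these two functions agree $\P^\otimes$-almost surely. Taking the $\P^\otimes$-conditional expectation given $(F_u)_{u\le t}$ shows that $W_t$ is a function of $F_t$ alone. In particular, the distribution of $(W_s,\dots,W_{s+A})$ has the same null sets as the product of its marginals.

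Let $w=q_{s,0}(F_s)$. Recoverability gives $q_{s,a}=w\,r_a$. Substitute this into Assumption \ref{a:excl} and take $\P^\otimes$-conditional expectations given $(F_s,Y)$. By independence, $m_{s,a}$ is replaced by a function $m_a(W_{s+1},\dots,W_{s+a})$ with values in $[0,1]$. We obtain, almost surely,
\begin{equation}\label{e:ineq}
w\,r_a(W_s,Y)\le m_a(Y)\quad(1\le a\le A),\qquad m_+(Y)\le w\,\big(1+r_+(W_s,Y)\big).
\end{equation}
By Fubini's theorem, \eqref{e:ineq} is equivalent to $w_m^-\le w\le w_m^+$ almost surely. Since $w>0$ and $r_+>0$, we have $w_m^->0$, so $m\in\mathcal M$. The bounds follow from $I_s=N_{s,0}/w$ and \eqref{e:rho}.

\emph{Sharpness.} Fix $m\in\mathcal M$. Because $r_+$ is bounded away from $0$ and $\infty$, so are $w_m^-$ and $w_m^+$. Rescaling $m$ does not change the two ratios in the proposition, so we may assume that $w_m^+(1+r_+)\le1$.

Start from the true structure. Let $\xi\in\{0,1\}$ equal $D$ with probability $1-\delta$, where $0<\delta<1$ and the event $\{\xi=D\}$ is independent of everything else. Replace $F_s$ by $(F_s,\xi)$. Assumption \ref{a:free} still holds, because both values of $\xi$ have positive probability given the regime path. Leave all other cohorts unchanged. For cohort $s$, let $\tilde w=w_m^-$ if $\xi=1$ and $\tilde w=w_m^+$ if $\xi=0$, and set
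\[
\tilde q_{s,0}=\tilde w,\qquad \tilde q_{s,a}=\tilde w\,r_a,\qquad \tilde I_s=N_{s,0}/\tilde w.
\]
This reproduces the data and satisfies Assumption \ref{a:tech}. It satisfies Assumption \ref{a:excl} by \eqref{e:ineq}. To satisfy Assumption \ref{a:unc}, draw the untreated outcome of each treated location from the distribution of $\tilde I_s$ given $Z$ and $D=0$. As $\delta\to0$, \eqref{e:rho} converges to the upper ratio for $m$. As $\delta\to1$, it converges to the lower ratio.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:simple}}]
Sum the first inequality in \eqref{e:ineq} over $a$, integrate both inequalities with respect to $\pi$, and multiply by $I_s$. This gives the first claim with $\kappa=\int m_+\,d\pi$, and the bounds follow from \eqref{e:rho}. In the product case, take $m_a=\psi_a$ and let $\bar\psi=\max\sum_a\psi_a$. Then $w_m^+=1/\phi$ and $w_m^-=\bar\psi/(1+\phi\bar\psi)$. Hence $m\in\mathcal M$, $N_{s,0}/w_m^+=S_s/\bar\psi$ and $N_{s,0}/w_m^-=(S_s+N_{s,0})/\bar\psi$. Now apply Proposition \ref{p:sharp}.
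\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:gen}}]
Consider a window of $k_1$ dates, labelled $1,\dots,k_1$, and the ratios $R_{s,a}$ with $1\le a\le d+1$ and $s+a\le k_1$. Fix a path $f\in U^{k_1}$ and the coefficients of each $q^1_{s,0}$. Let $f'$ differ from $f$ exactly on a nonempty set of dates $E$. Call $(s,a)$ affected if $[s,s+a]$ meets $E$.

For each $a$, at least $\min(|E|,k_1-a)$ pairs are affected. This is clear if all $k_1-a$ of them are. Otherwise some interval $[s_0,s_0+a]$ misses $E$. Send each $t\in E$ on its left to the interval starting at $t$, and each $t\in E$ on its right to the interval ending at $t$. This map is injective. The function $j\mapsto\sum_{a=1}^{d+1}\min(j,k_1-a)-dj$ is concave, equals $0$ at $j=0$, and equals $1$ at $j=k_1$. So more than $d|E|$ pairs are affected.

For an affected pair, equality of $R_{s,a}$ under $f$ and $f'$ is an affine equation in the coefficients of $q^1_{s,a}$. Its slope is $\delta$ times the difference between
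\[
(1,f_s)\otimes\cdots\otimes(1,f_{s+a-1})\otimes f_{s+a}\big/q_{s,0}(f_s)
\]
and the same tensor at $f'$. If the slope were zero, the first $a$ factors would agree. The denominators, and then the last factors, would agree too, which is impossible for an affected pair.

Different pairs involve different coefficients. Locally, we can therefore solve for one coefficient per affected pair as a Lipschitz function of the remaining coefficients and the $d|E|$ free coordinates of $f'$. The coefficient vectors for which some $f'\ne f$ gives the same ratios thus lie in countably many Lipschitz images of sets of lower dimension. They form a null set.

The set of pairs $(\theta,f)$ that admit such an $f'$ is $\sigma$-compact. By Fubini's theorem, for almost every $\theta$ the ratios are injective on a Borel set of paths of full measure, and an injective Borel map has a Borel inverse. Apply this to the windows ending and starting at $t$. For $k_1\le t\le T-k_1+1$, it shows that $F_t$ is measurable with respect to both $\mathcal H_t^-$ and $\mathcal H_t^+$. So $F_t$ is a function of $W_t$, which gives recoverability.
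\end{proof}

Next, we give three lemmas for the proof of Proposition \ref{p:main}. In them $A=d+G$, so that $\theta$ has $p$ coordinates, and we drop the location index. Call $(\theta,f,c)$ \emph{generic} if its coordinates are algebraically independent over $\Q$. This holds outside a null set, and no nonzero polynomial with rational coefficients vanishes at a generic point. We write $\acl$ for algebraic closure in $\C$.

As $\theta$ varies, $q_a$ ranges over all $\R^G$-valued functions that are affine in $x_0,\dots,x_{a-1}$ and linear in $x_a$, separately for each $a$. So the following two determinants are nonzero polynomials, and the corresponding statements hold at a generic point.
\begin{enumerate}
\item[(D1)] Given $\theta$ and $f_s,\dots,f_{s+G-1}$, the counts $N_{s,0},\dots,N_{s,G-1}$ are an invertible linear function of $c_s$.
\item[(D2)] Given $\theta$, the earlier factors and the vectors $c_{t-a}$, the counts $N_{t-a,a}$ for $a=G,\dots,G+d-1$ are an invertible linear function of $f_t$.
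\end{enumerate}

\begin{lemma}\label{l:window}
At a generic point, the coordinates of $f_1,\dots,f_k$ are algebraic over the field generated by $\theta$ and the counts $N_{s,a}$ with $1\le s\le k-G$ and $s+a\le k$. The same holds for every window of $k$ consecutive dates.
\end{lemma}

\begin{proof}
These counts are polynomials in $f_1,\dots,f_k,c_1,\dots,c_{k-G}$. Since $k=\sum_{a=G}^{A}a$, there are as many counts as variables. By the Jacobian criterion for algebraic independence, it suffices to find one real $(\theta,f,c)$ at which the Jacobian is nonsingular.

Let $\mathbf 1$ denote a vector of ones, take $f_t=\mathbf 1$ and $c_s=\mathbf 1$, and choose
\begin{equation}\label{e:ex}
c'q_a(x_0,\dots,x_a)=(\zeta_a'c)\,(g_{aa}'x_a)\prod_{b<a}\big(1+g_{ab}'(x_b-\mathbf 1)\big),\qquad \zeta_a'\mathbf 1=g_{aa}'\mathbf 1=1.
\end{equation}
Here $\zeta_0=\mathbf 1/G$, the vectors $\zeta_0,\dots,\zeta_{G-1}$ form a basis, and $\zeta_a=\zeta_0$ for $a\ge G$. The differential of $N_{s,a}$ in the direction $(\dot f,\dot c)$ is $\zeta_a'\dot c_s+\sum_{b\le a}g_{ab}'\dot f_{s+b}$. The rows with $a<G$ determine $\dot c_s$ from $\dot f$. Subtracting row $0$ from row $a\ge G$ leaves a reduced row $\sum_{b\le a}\bar g_{ab}'\dot f_{s+b}$. Up to rescaling the row, its coefficients can be chosen arbitrarily subject to $\bar g_{aa}'\mathbf 1\ne0$. Nonsingularity is an open condition, so we may ignore this last restriction when looking for an example.

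Let $a_j=G+j-1$ and $\sigma_j=a_1+\dots+a_j$ for $j=1,\dots,d+1$, so that $\sigma_{d+1}=k$. Use superscripts for coordinates, with $\dot f^{(0)}=\dot f^{(d+1)}=0$. Choose the reduced equations
\[
\dot f^{(j)}_{s+a_j}+\dot f^{(j-1)}_s=0,\qquad 1\le s\le k-a_j,\quad 1\le j\le d+1.
\]
Induction upward from $j=1$ gives $\dot f_t^{(j)}=0$ for $t>\sigma_j$. The equations for $j=d+1$ give $\dot f_t^{(d)}=0$ for $t\le\sigma_d$, and induction downward gives $\dot f_t^{(j)}=0$ for $t\le\sigma_j$. So the kernel is trivial.
\end{proof}

Let $\mathbf Q(x)$ be the $(A+1)\times G$ matrix with rows $q_a(x_0,\dots,x_a)'$.

\begin{lemma}\label{l:const}
Let $\theta$ be generic, and let $\tilde{\mathbf Q}$ be the corresponding matrix for any complex coefficient vector. If a $G\times G$ matrix $C(x)$ of rational functions satisfies $\mathbf Q(x)C(x)=\tilde{\mathbf Q}(x)$, then $C$ is constant.
\end{lemma}

\begin{proof}
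Homogenize each $x_b$ to a point $(z_b:x_b)$ of complex projective space $\mathbb P^d$, and let $\mathcal X=(\mathbb P^d)^{A+1}$. In both matrices, row $a$ has degree one in each of the blocks $0,\dots,a$ and degree zero in the others. By Cramer's rule, $C$ is a rational function on $\mathcal X$ that is regular wherever $\mathbf Q$ has rank $G$.

Fix a point of $\mathcal X$ at which at most one $x_b$ is zero. As $\theta$ varies, the rows with $x_a\ne0$ take arbitrary values, independently of each other, and there are at least $A$ such rows. So the rank drops only on a set of $\theta$ of codimension at least $A-G+1\ge2$. The points at which two or more $x_b$ vanish have codimension at least $2d\ge2$ in $\mathcal X$. Hence the variety of pairs $(\theta,x)$ with deficient rank has codimension at least two. It is defined over $\Q$, so its fiber over a generic $\theta$ has codimension at least two in $\mathcal X$. A rational function on a smooth irreducible projective variety that is regular outside a set of codimension two is constant.
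\end{proof}

Let $\Gamma=GL_d(\C)^{A+1}\times GL_G(\C)$. An element $\gamma=(B_0,\dots,B_A,C)$ acts on $\theta$ by sending each $q_a$ to $C'q_a(B_0x_0,\dots,B_ax_a)$.

\begin{lemma}\label{l:stab}
Only the identity element of $\Gamma$ fixes a generic $\theta$.
\end{lemma}

\begin{proof}
First let $d=1$, so that the $B_a$ are scalars. The coefficients of the monomial $x_a$ in $q_a$, for $a=0,\dots,A$, are $G+2$ vectors in general position in $\C^G$. Each is an eigenvector of $C'$, with eigenvalue $1/B_a$. Hence $C=\kappa\,\mathrm{Id}$ and $B_a=1/\kappa$ for some $\kappa$. The coefficient of $x_0x_1$ then gives $\kappa\cdot\kappa^{-2}=1$, so $\kappa=1$.

Now let $d\ge2$. Identify $\theta$ with $\sum_aq_a$. The coefficient space is then the space of $\C^G$-valued functions that are affine in each $x_b$ and vanish at the origin. Adding the constants gives the tensor product of $\C^G$ with $A+1$ copies of the affine functions on $\C^d$, and $\gamma$ acts factor by factor.

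Suppose that $B_b\ne\mathrm{Id}$. Its action $P$ on affine functions fixes the constants, so $P$ is not scalar, and there is $w$ with $w$ and $Pw$ linearly independent. Write $\gamma=P\otimes P_1$, where $P_1$ acts on a space of dimension $G(d+1)^A$. For $y\ne0$,
\[
(\gamma-\mathrm{Id})(w\otimes y)=Pw\otimes P_1y-w\otimes y\ne0.
\]
So the coefficient vectors fixed by $\gamma$ have codimension at least $G(d+1)^A-G$. Since $A\ge3$, we have $(d+1)^{A-2}\ge A$. Therefore
\[
G(d+1)^A-G\ \ge\ G(Ad^2+2Ad+A-1)\ >\ (A+1)d^2+G^2=\dim\Gamma.
\]
The coefficient vectors fixed by some such $\gamma$ thus form a constructible set, defined over $\Q$, of dimension less than $p$. It contains no generic point. Finally, if every $B_b$ is the identity, then $C'$ fixes all the vector coefficients of the $q_a$. These span $\C^G$, so $C=\mathrm{Id}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:main}(i)}]
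Discard the delays above $d+G$. Let $(\theta,f,c)$ be generic, let $(\tilde\theta,\tilde f,\tilde c)$ generate the same counts, and put $\K=\Q(\theta,\tilde\theta)$. A \emph{block} consists of $H$ consecutive dates in one location, relabelled $1,\dots,H$. Its variables are $f_1,\dots,f_H$ and $c_1,\dots,c_{H-G+1}$. Call it \emph{free} if these are algebraically independent over $\K$.

\emph{Step 1: a free block exists, and the competing variables on it are algebraically independent.} There are more than $p$ disjoint blocks, and their variables are jointly algebraically independent over $\Q(\theta)$. Adjoining the $p$ numbers $\tilde\theta$ lowers their transcendence degree by at most $p$. So some block is free, and we work on it.

By Lemma \ref{l:window} and (D1), the variables of the block are algebraic over $\theta$ and the counts of its cohorts dated within the block. These counts are polynomials over $\K$ in $\tilde f_1,\dots,\tilde f_H,\tilde c_1,\dots,\tilde c_{H-G+1}$. The latter have as many coordinates as the true variables, so they too are algebraically independent over $\K$. We will use a standard consequence: for any two subsets $V_1,V_2$ of these coordinates,
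\begin{equation}\label{e:cap}
\acl\K(V_1)\cap\acl\K(V_2)=\acl\K(V_1\cap V_2).
\end{equation}

\emph{Step 2: each true factor depends only on the competing factor of the same date.} Let $J=\{k+1,\dots,k+A+2\}$. For $t\in J$, the windows of length $k$ that end at $t$ and start at $t$ both lie in the block. By Lemma \ref{l:window}, $f_t$ is algebraic over $\K(\tilde f_{\le t},\tilde c_{<t})$ and also over $\K(\tilde f_{\ge t},\tilde c_{\ge t})$. By \eqref{e:cap}, it is algebraic over $\K(\tilde f_t)$.

\emph{Step 3: this dependence is linear.} Fix $t\in J$ and let $\mathbb F=\acl\K(\tilde f_{<t},\tilde c_{<t})$. Since $t-1\ge k$, Lemma \ref{l:window} places the coordinates of every $f_u$ with $u<t$ in $\mathbb F$. By (D1), the same is true of $c_{t-a}$ for $G\le a\le A$. The counts in (D2) are linear in $\tilde f_t$ with coefficients in $\mathbb F$. Hence $f_t=B_t\tilde f_t$ for a matrix $B_t$ over $\mathbb F$.

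The partial derivatives with respect to the coordinates of $\tilde f_t$ extend uniquely to derivations of $\acl\K(\tilde f,\tilde c)$. They vanish on $\mathbb F$ and preserve $\acl\K(\tilde f_t)$. So the entries of $B_t=\partial f_t/\partial\tilde f_t$ lie in $\mathbb F\cap\acl\K(\tilde f_t)=\acl\K$. The matrix $B_t$ is invertible because the coordinates of $f_t$ are algebraically independent over $\K$.

\emph{Step 4: the two models differ by constant matrices.} Let $s\in\{k+1,k+2\}$, so that $s,\dots,s+A\in J$. Let $\tilde{\mathbf Q}(x)$ have rows $\tilde q_a(B_s^{-1}x_0,\dots,B_{s+a}^{-1}x_a)'$. At $x=(f_s,\dots,f_{s+A})$, equality of the counts of cohort $s$ reads
\[
\mathbf Q(x)\,c_s=\tilde{\mathbf Q}(x)\,\tilde c_s.
\]
By (D1), the first $G$ rows give $c_s=C_s(x)\tilde c_s$, where $C_s$ is a matrix of rational functions over $\acl\K$. By Steps 1 and 3, the coordinates of $(x,\tilde c_s)$ are algebraically independent over $\acl\K$. Therefore $\mathbf Q\,C_s=\tilde{\mathbf Q}$ identically, and $C_s$ is constant by Lemma \ref{l:const}. It is invertible because the coordinates of $c_s$ are algebraically independent over $\K$.

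We have shown that $(B_s,\dots,B_{s+A},C_s)\in\Gamma$ sends $\theta$ to $\tilde\theta$. By Lemma \ref{l:stab}, only one element of $\Gamma$ does so. Comparing $s=k+1$ with $s=k+2$ shows that $B_t=B$ for all $t\in J$ and that $C_s=C$. Thus
\[
\tilde q_a(x_0,\dots,x_a)=C'q_a(Bx_0,\dots,Bx_a)\qquad\text{for all }a.
\]

\emph{Step 5: all locations and dates.} By Step 4, $(\theta,B\tilde f,C\tilde c)$ generates the same counts in the whole panel. Rename it $(\theta,\tilde f,\tilde c)$. It remains to show that $\tilde f=f$ and $\tilde c=c$. Now $\K=\Q(\theta)$, so every block is free. Steps 1--4 apply to a block in each location, and by Lemma \ref{l:stab} the resulting element of $\Gamma$ is the identity. Hence $\tilde f_t=f_t$ on $A+2$ consecutive dates in each location. Alternating (D1) and (D2) extends this equality to all later dates.

To extend it to earlier dates, suppose that $\tilde f_t=f_t$ for $s<t\le s+A$ but $(\tilde c_s,\tilde f_s)\ne(c_s,f_s)$. Then
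\[
\Delta=c_s\otimes(1,f_s)-\tilde c_s\otimes(1,\tilde f_s)\ne0.
\]
For each $a\ge1$, equality of $N_{s,a}$ says that the coefficients of $q_a$ are orthogonal to the nonzero tensor $\Delta\otimes(1,f_{s+1})\otimes\cdots\otimes(1,f_{s+a-1})\otimes f_{s+a}$. Equality of $N_{s,0}$ says that the coefficients of $q_0$ are orthogonal to $c_s\otimes f_s-\tilde c_s\otimes\tilde f_s$. These equations involve disjoint sets of coefficients.

If the last tensor is nonzero, $\theta$ satisfies $d+G+1$ independent linear equations over $\Q(f,c,\tilde c_s,\tilde f_s)$. This is impossible, because $\theta$ is algebraically independent over $\Q(f,c)$ and only $d+G$ numbers have been adjoined. If it is zero, then $(\tilde c_s,\tilde f_s)=(\kappa c_s,f_s/\kappa)$ for some $\kappa$. Only one number has been adjoined, while $\theta$ satisfies $A\ge2$ independent equations, which is again impossible.

So $\tilde f=f$ at all dates, and (D1) gives $\tilde c=c$. The matrices $B$ and $C$ are real, because the original real vectors $f_{lt}$ and $c_{ls}$ span $\R^d$ and $\R^G$ and their images under $B^{-1}$ and $C^{-1}$ are real. When $G=1$, $I_{ls}$ is a fixed multiple of $c_{ls}$, which gives the last claim.
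\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:main}(ii)}]
In the leading case, $I_s=\mathbf 1'c_s$. Consider the map from one location's $(f,c)$ to its counts together with $I_s$. We show that its Jacobian has full row rank at one point. It then has full row rank almost everywhere, and the submersion theorem lets us vary $I_s$ while holding the counts fixed. Small changes keep $f_t\in U$ and $c_s>0$.

Use \eqref{e:ex} with $g_{00}=e_1$, the first unit vector. There are now at most $d$ delays $a_j=G+j-1$ that do not exceed $A$, and possibly none. Choose the reduced rows for cohort $u$ to be $\dot f^{(1)}_{u+G}-2^G\dot f^{(1)}_u$ for $j=1$ and $\dot f^{(j)}_{u+a_j}$ for $j\ge2$. They are linearly independent, so the counts alone have a Jacobian of full row rank. The direction $\dot f_t=2^te_1$ annihilates all reduced rows, and we can choose $\dot c$ to annihilate the rows with $a<G$. Row $0$ then gives $\mathbf 1'\dot c_s=-G\,2^s\ne0$. Hence the row for $I_s$ is independent of the others.
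\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:lp}}]
By Proposition \ref{p:main}(i), the linear programs do not depend on the solution chosen, so we may use the true $c$. In any structure that satisfies Assumption \ref{a:fac} and generates the counts, infections are a fixed linear function of $\tilde c_{ls}=C^{-1}c_{ls}$. They therefore equal $v'c_{ls}>0$ for some $v$. After normalizing so that $v'u_0=1$, the effect is $v'u_1$.

Conversely, take any feasible $v$ and any $\kappa>0$. Replace $\nu_g$ by $\nu_g+\kappa v_g\delta_0$, where $\delta_0$ is a unit mass at $\lambda=0$. This adds $\kappa v'c_{ls}\ge0$ people who are never confirmed to each cohort. The counts are unchanged and Assumption \ref{a:fac} still holds. As $\kappa\to\infty$, the effect converges to $v'u_1$.

If $G=1$, only one $v$ is feasible. In general, the true infections give a $v$ that is strictly positive on every $c_{ls}$, so vectors with $v'u_0>0$ are dense in the cone $\{v:v'c_{ls}\ge0\text{ for all }l,s\}$. Hence the upper bound is at most one exactly when $v'(u_0-u_1)\ge0$ on this cone. The last claim now follows from Farkas' lemma.
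\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:stab}}]
Let $\eta$ be generic. The rank of $D\Phi$ is maximal at $\eta$, and therefore constant near it. At each nearby generic point, $\Psi$ is constant on the fiber of $\Phi$ by Proposition \ref{p:main}(i), so $\ker D\Phi\subseteq\ker D\Psi$. Generic points are dense, so this inclusion holds throughout a neighborhood of $\eta$. By the constant rank theorem, $\Psi$ is locally a smooth function of $\Phi$. This gives the inequality near $\eta$.

By the proof of Proposition \ref{p:main}(i), each point of the fiber $\Phi^{-1}(\Phi(\eta))$ is the image of $\eta$ under the change of variables given by some pair $(B,C)$. This change of variables is a linear automorphism of the parameter space that preserves $\Phi$ and $\Psi$. So the inequality holds near every point of the fiber. Finitely many such neighborhoods cover the part of the fiber in $\mathcal K$. On the rest of $\mathcal K$, $\|\Phi-\Phi(\eta)\|$ is bounded away from zero and $\Psi$ is bounded. This proves the first claim. The second follows from
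\[
\|\Phi(\hat\eta)-\Phi(\eta)\|\le\|\Phi(\hat\eta)-\hat N\|+\|\hat N-\Phi(\eta)\|\le2\|\hat N-\Phi(\eta)\|.\qedhere
\]
\end{proof}

\end{document}
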